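\documentclass[11pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\brk}{\underline{\mathrm R}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[A splitting theorem for border decompositions]{Border rank=rank for Lovitz--Petrov tensors and a splitting theorem for border decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a limit version of the splitting theorem of Lovitz and Petrov, for tensors and for alternating tensors of every order. It implies that a sum of $r$ product tensors has border rank $r$ unless border rank already drops on a subsum that violates the Lovitz--Petrov inequality by at least two. We also find the best lower bound on border rank that follows from linear independence of the factors, and we determine the border subrank of truncated polynomial multiplication.
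\end{abstract}

\maketitle

\section{Introduction}
Consider a tensor $T\in\K^{n_1\times\cdots\times n_m}$ together with a decomposition into nonzero product tensors,
\begin{align}\label{eq:decomp}
T=\sum_{i=1}^r x_i,\qquad x_i=x_{i1}\otimes\cdots\otimes x_{im}.
\end{align}
The rank of $T$ and its border rank $\brk(T)$ are then at most $r$. To prove $\brk(T)=r$, one has to exclude every approximation of $T$ by shorter sums. The difficulty is that the terms of such an approximation may diverge and cancel one another.

Let $k_j$ be the Kruskal rank of $x_{1j},\dots,x_{rj}$, that is, the largest $k\le r$ such that any $k$ of these vectors are linearly independent. For $m=3$, Kruskal \cite{Kru} showed that \eqref{eq:decomp} is the only shortest decomposition if $2r\le k_1+k_2+k_3-2$. Blomenhofer and Lovitz \cite{BL} recently proved that
\begin{align}\label{eq:BL}
2r\le k_1+k_2+k_3-1\quad\Longrightarrow\quad \brk(T)=r.
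\end{align}

For exact decompositions, Kruskal's theorem is a consequence of the more flexible \emph{splitting theorem} of Lovitz and Petrov \cite{LP}: a relation among product tensors breaks up into shorter relations as soon as the factors span large enough spaces. One may doubt that such a principle holds in the limit, since border rank is not even additive on direct sums \cite{Sch}. We show that it does hold, with the same constant.

\subsection{Main results}
For a nonempty set $S\subseteq[r]$, write
\[
T_S=\sum_{i\in S}x_i,\qquad d_j(S)=\dim\spn\{x_{ij}:i\in S\},\qquad \delta(S)=\sum_{j=1}^m\bigl(d_j(S)-1\bigr).
\]
If we merge the $m$ modes into two or more groups, then the $x_i$ become product tensors of possibly lower order, and $\delta(S)$ may change. Let $\delta^*(S)\ge\delta(S)$ be its largest value over all groupings. Lovitz and Petrov proved that \eqref{eq:decomp} is the only shortest decomposition if
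\begin{align}\label{eq:LP}
2|S|\le\delta^*(S)+1\qquad\text{for all $S\subseteq[r]$ with $|S|\ge2$.}
\end{align}
We call $T$ a \emph{Lovitz--Petrov tensor} in this case. Our first result contains \eqref{eq:BL}. It applies to every order, needs no assumption on Kruskal ranks, and allows a different grouping for each subset.

\begin{theorem}[Theorem~\ref{thm:criterion}]\label{thm:intro-criterion}
If $2|S|\le\delta^*(S)+2$ for all nonempty $S\subseteq[r]$, then $T$ has rank and border rank $r$. In general, $\brk(T)=r$ if and only if $\brk(T_S)=|S|$ for every $S$ that violates this inequality.
\end{theorem}

This is a special case of a statement about arbitrary decompositions.

\begin{theorem}[Theorem~\ref{thm:partition}]\label{thm:intro-partition}
For every decomposition \eqref{eq:decomp} there is a partition $\Pi$ of $[r]$ such that
\[
\brk(T)=\sum_{S\in\Pi}\brk(T_S),\qquad\text{and}\qquad \brk(T_S)\ge\delta^*(S)+2-|S|\quad\text{for all }S\in\Pi .
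\]
\end{theorem}

Both results come from the following theorem, which is the core of the paper. It puts no restriction on how fast the terms diverge.

\begin{theorem}[Border splitting theorem, Corollary~\ref{cor:splitting}]\label{thm:intro-splitting}
Let $z_1,\dots,z_n$ be $n\ge2$ product tensors over $\K((\eps))$. Suppose that their sum tends to zero as $\eps\to0$, and that no nonempty proper subsum does. If the $j$-th factors of the projective limits of the $z_i$ span a space of dimension $d_j$, then
\[
\sum_{j=1}^m(d_j-1)\le n-2 .
\]
\end{theorem}

We draw four further conclusions.

\begin{theorem}[informal]\leavevmode
\begin{enumerate}
\item Theorem~\ref{thm:intro-partition} gives the best bound on $\brk(T)$ that can be deduced from lower bounds on the numbers $d_j(S)$. For given $r$ and Kruskal ranks $k_1,\dots,k_m$, the least possible border rank is exactly
\[
\max\Bigl\{0,\ \min\Bigl\{r,\ \sum_j(k_j-1)+2-r\Bigr\}\Bigr\}.
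\]
\item The Lovitz--Petrov tensors of rank $r$ form a smooth open subset of the $r$-th secant variety.
\item Theorems~\ref{thm:intro-criterion}--\ref{thm:intro-splitting} have analogues for skew decompositions of every order, in every characteristic.
\item For $m\ge3$, the product of $m-1$ elements of $\K[t]/(t^n)$ has border subrank exactly $\lfloor (n-1)/(m-1)\rfloor+1$.
\end{enumerate}
\end{theorem}

The precise statements are Theorem~\ref{thm:sharp} with Corollary~\ref{cor:kruskal}, Theorem~\ref{thm:smooth}, Theorems~\ref{thm:splitting} and~\ref{thm:skew}, and Corollary~\ref{cor:subrank}.

\subsection{Techniques}
We regard product tensors as decomposable alternating tensors and contract them with $m-2$ vectors of indeterminates. Each term then defines a symplectic plane, which we rescale by the square root of the size of the term. A sum that tends to zero gives an approximately isotropic submodule of the direct sum of these planes. If the inequality of Theorem~\ref{thm:intro-splitting} fails, a dimension count produces a new vector $g$ that nearly annihilates all the planes.

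We then differentiate $g$ with respect to the indeterminates and use the generalized eigenspaces of its Jacobian to separate the terms. The vector $g$ is accurate to only half the order of the poles. This suffices, because each contracted term is bilinear and the mixed contributions vanish by a symmetry of the Jacobian.

\subsection{Related work}
Kruskal's theorem was extended to higher order by Sidiropoulos and Bro \cite{SB}. Derksen \cite{Der} proved its sharpness, and we reuse his construction. For tensors that do not depend on $\eps$, Theorem~\ref{thm:intro-splitting} is the form of the splitting theorem from which \cite{LP} derives uniqueness. The proof there uses ear decompositions of matroids and relies on exact linear dependence. The rank version of the bound in Corollary~\ref{cor:kruskal} is also in \cite{LP}. A closely related exact statement is the Kneser theorem for codes of Mirandola and Z\'emor \cite{MZ}.

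Blomenhofer and Lovitz \cite{BL} prove \eqref{eq:BL}, and its analogue for alternating $3$-tensors, from the dimensions of contraction varieties. They point out that they do not know how to extend their method to the criteria of \cite{LP} and of Gubkin \cite{Gub}. We do not treat Gubkin's criterion.

The closest later work is the decomposition algorithm of Sivan \cite{Siv}. The passage to alternating tensors, the contraction with $m-2$ generic vectors, and the use of kernel vectors of this contraction to separate terms all appear there. Using a formula of Lov\'asz \cite{Lov} for generic sections of subspace arrangements, Sivan shows over $\mathbb R$ that the contraction has rank $2r$ when \eqref{eq:LP} holds with $\delta$ in place of $\delta^*$. This implies $\brk(T)=r$ in that case. The same argument can be adapted to give the first sentence of Theorem~\ref{thm:intro-criterion} when one grouping serves all subsets, as well as the lower bound in Theorem~\ref{thm:sharp}, so we do not regard these special cases as the main contribution. The full statements of Theorems~\ref{thm:intro-criterion}--\ref{thm:intro-splitting} are new to our knowledge, and they go beyond the rank of the contraction. Appendix~\ref{sec:examples} gives tensors covered by Theorem~\ref{thm:intro-criterion} for which that rank certifies at most $3r/4$.

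Chang, Gesmundo and Zuiddam \cite{CGZ} bound the border subrank of truncated polynomial multiplication from below by an explicit degeneration and from above by the $G$-stable rank. Our contribution to this question is the sharp upper bound.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
Throughout, $m\ge2$ and $\K$ is an algebraically closed field of arbitrary characteristic. Our numerical lower bounds carry over to every field, since extending scalars preserves $\delta$ and $\delta^*$ and cannot increase rank or border rank. We write $[r]=\{1,\dots,r\}$ and $\langle u,v\rangle=\sum_c u_cv_c$. Product tensors and decomposable alternating tensors are nonzero by convention.

\subsection{Alternating tensors}
We view an element of the exterior power $\Lambda^m(\K^N)$ as an alternating $m$-linear form, by the rule
\[
(u_1\wedge\cdots\wedge u_m)(v_1,\dots,v_m)=\det\bigl(\langle u_j,v_k\rangle\bigr)_{j,k}.
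\]
A decomposable tensor $x=u_1\wedge\cdots\wedge u_m$ determines the $m$-dimensional space $U(x)=\spn\{u_1,\dots,u_m\}$. For decomposable $x_1,\dots,x_r$ and nonempty $S\subseteq[r]$, put
\begin{align}\label{eq:delta-skew}
\delta(S)=\dim\sum_{i\in S}U(x_i)-m .
\end{align}
The linear map
\[
\iota\colon \K^{n_1}\otimes\cdots\otimes\K^{n_m}\to\Lambda^m(\K^{n_1}\oplus\cdots\oplus\K^{n_m}),\qquad v_1\otimes\cdots\otimes v_m\mapsto v_1\wedge\cdots\wedge v_m
\]
is injective. For product tensors $x_i$, the space $\sum_{i\in S}U(\iota x_i)$ has dimension $\sum_jd_j(S)$. Hence the two definitions of $\delta$ agree under $\iota$.

\subsection{Border rank}
Let $X$ be the cone consisting of zero and the product tensors, and let $\sigma_s(X)$ be the Zariski closure of the set of sums of $s$ elements of $X$. The \emph{border rank} $\brk(T)$ is the least $s$ with $T\in\sigma_s(X)$. It is subadditive. The cone of decomposable alternating tensors defines \emph{border skew rank} in the same way.

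Let $z$ be an array with entries in $\LL((\eps))$, for some field $\LL$. We write $z=O(\eps^a)$ if all entries lie in $\eps^a\LL[[\eps]]$. If $z=O(1)$, then $\bar z$ denotes its constant term. If $z\ne0$, then $\lc(z)$ denotes the coefficient of the lowest power of $\eps$ that occurs in $z$. It represents the projective limit of $z$.

We use the following standard fact about curves; see \cite[Section 20.6]{BCS} for the case of tensors.

\begin{lemma}\label{lem:curve}
Let $\varphi\colon Z\to Z'$ be a morphism of $\K$-varieties, and let $p$ be a point in the closure of its image. Then $Z$ has a $\K((\eps))$-point whose image is a $\K[[\eps]]$-point of $Z'$ with value $p$ at $\eps=0$.
\end{lemma}

Thus $\brk(T)$ is the least length of a \emph{border decomposition} of $T$, by which we mean a list $y_1,\dots,y_s$ of product tensors over $\K((\eps))$ with $\sum_l y_l=T+O(\eps)$. The same holds for border skew rank.

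\begin{defi}
A nonempty family $z_1,\dots,z_n$ of tensors over $\K((\eps))$ is a \emph{border relation} if $\sum_iz_i=O(\eps)$. It is \emph{minimal} if no proper subfamily is a border relation.
\end{defi}

If a proper subfamily of a border relation is a border relation, then so is its complement. Hence every border relation can be partitioned into minimal ones.

The leading coefficient of a product tensor is the product of the leading coefficients of its factors. The alternating counterpart is as follows.

\begin{lemma}\label{lem:normal}
Every decomposable $z\in\Lambda^m(\K((\eps))^N)$ has the form $z=\eps^e\,u_1\wedge\cdots\wedge u_m$, where $u_j\in\K[[\eps]]^N$ and $\bar u_1,\dots,\bar u_m$ are linearly independent. In particular, $\lc(z)=\bar u_1\wedge\cdots\wedge\bar u_m$.
\end{lemma}
\begin{proof}
The submodule $U(z)\cap\K[[\eps]]^N$ has rank $m$ and a torsion-free quotient, so it is a direct summand. A basis $u_1,\dots,u_m$ of it therefore has independent constant terms. Now $z$ is a scalar multiple of $u_1\wedge\cdots\wedge u_m$, and the unit part of the scalar can be absorbed into $u_1$.
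\end{proof}

\section{A splitting theorem for border decompositions}\label{sec:splitting}

This section proves Theorem~\ref{thm:intro-splitting}, first for alternating tensors. Given $N$, let $f_1,\dots,f_{m-2}$ be vectors of length $N$ whose entries $f_{kc}$ are independent indeterminates. Let $\LL$ be the field that they generate over $\K$, and put $\OO=\LL[[\eps]]$. For an alternating tensor $z$, we abbreviate
\[
z(f,u,v)=z(f_1,\dots,f_{m-2},u,v).
\]
The derivations $\partial/\partial f_{kc}$ of $\LL$ act on $\OO$ coefficient by coefficient. They vanish on $\K[[\eps]]$ and preserve each ideal $\eps^a\OO$. For $g\in\OO^N$, we denote by $\partial g/\partial f_k$ the $N\times N$ matrix with columns $\partial g/\partial f_{kc}$.

We need two lemmas. The first supplies an approximate kernel, and the second is the symmetry of the Jacobian.

\begin{lemma}\label{lem:isotropic}
Let $\omega$ be a nondegenerate alternating form on $\LL^{2n}$, extended to $\LL((\eps))^{2n}$. Let $\Psi$ be a $2n\times N$ matrix over $\LL((\eps))$ such that $\omega(\Psi u,\Psi v)=O(\eps)$ for all $u,v\in\OO^N$. Then there are at least $N-n$ vectors $v\in\OO^N$ that satisfy $\Psi v=O(\eps)$ and have linearly independent constant terms.
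\end{lemma}
\begin{proof}
By the Smith normal form, there are bases $(v_a)$ of $\OO^N$ and $(b_a)$ of $\OO^{2n}$ such that, for each $a$, either $\Psi v_a=0$ or $\Psi v_a=\eps^{e_a}b_a$ with $e_a\in\mathbb Z$. Let $A$ be the set of indices of the second kind with $e_a\le0$. For $a,a'\in A$ we have
\[
\omega(b_a,b_{a'})=\eps^{-e_a-e_{a'}}\,\omega(\Psi v_a,\Psi v_{a'})=O(\eps).
\]
So the independent vectors $\bar b_a$, $a\in A$, span an isotropic subspace of $\LL^{2n}$, and $|A|\le n$. The vectors $v_a$ with $a\notin A$ have the required properties.
\end{proof}

\begin{lemma}\label{lem:selfadjoint}
Let $\Theta\in\Lambda^m(\K^N)$, and let $\theta$ be the form $\Theta(f,\cdot,\cdot)$ on $\LL^N$. Suppose that $g\in\LL^N$ satisfies $\theta(g,\cdot)=0$, and let $D=\partial g/\partial f_k$ for some $k\in[m-2]$. Then $\theta(Du,v)=\theta(u,Dv)$ for all $u,v\in\LL^N$.
\end{lemma}
\begin{proof}
By bilinearity we may assume $u,v\in\K^N$. Applying $\sum_cu_c\,\partial/\partial f_{kc}$ to the identity $\Theta(f_1,\dots,f_{m-2},g,v)=0$ gives
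\[
\theta(Du,v)=-\Theta(f_1,\dots,f_{k-1},u,f_{k+1},\dots,f_{m-2},g,v).
\]
The right side changes sign when $u$ and $v$ are exchanged. Hence $\theta(Du,v)=-\theta(Dv,u)=\theta(u,Dv)$.
\end{proof}

\begin{theorem}\label{thm:splitting}
Let $z_1,\dots,z_n$ be a minimal border relation of $n\ge2$ decomposable tensors in $\Lambda^m(\K((\eps))^N)$, and let $U_i=U(\lc(z_i))$. Then
\[
\dim(U_1+\dots+U_n)\le n+m-2 .
\]
\end{theorem}
\begin{proof}
\emph{Step 1: Normalization.}
Let $d=\dim\sum_iU_i$. A general linear map $\K^N\to\K^d$ is injective on $\sum_iU_i$. Since $d\ge m$, its $m$-th exterior power kills none of the finitely many leading coefficients of the nonempty proper subsums. Applying this map preserves both the hypotheses and $d$. So we may assume that $\sum_iU_i=\K^N$. Suppose for a contradiction that $N\ge n+m-1$.

After substituting $\eps^2$ for $\eps$, Lemma~\ref{lem:normal} lets us write
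\[
z_i=\eps^{-2h_i}\,u_{i1}\wedge\cdots\wedge u_{im},\qquad u_{ij}\in\K[[\eps]]^N,
\]
where $\bar u_{i1},\dots,\bar u_{im}$ is a basis of $U_i$ and $h_i\in\mathbb Z$. By minimality $z_i$ is not $O(\eps)$, so $h_i\ge0$.

\smallskip
\emph{Step 2: Contraction.}
Let $M_i\subseteq\OO^N$ be the free $\OO$-module with basis $u_{i1},\dots,u_{im}$. The map $M_i\to\OO^{m-2}$, $w\mapsto(\langle w,f_k\rangle)_k$, is surjective modulo $\eps$, because the $\bar u_{ij}\in\K^N$ are independent and the $f_k$ are generic. Hence it is surjective, and its kernel is free of rank two. Choose preimages $w_{i1},\dots,w_{i,m-2}$ of the standard basis vectors and a basis $p_i,q_i$ of the kernel. After multiplying $q_i$ by a unit, we have
\[
z_i=\eps^{-2h_i}\,w_{i1}\wedge\cdots\wedge w_{i,m-2}\wedge p_i\wedge q_i .
\]
Therefore
\begin{align}\label{eq:plane}
z_i(f,u,v)=\det(\psi_iu,\psi_iv),\qquad\text{where}\quad \psi_iu=\eps^{-h_i}\begin{pmatrix}\langle p_i,u\rangle\\ \langle q_i,u\rangle\end{pmatrix}.
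\end{align}
Define the $\OO$-module $Z_i=\{u\in\OO^N:\psi_iu=O(\eps)\}$. By \eqref{eq:plane},
\begin{align}\label{eq:Zi}
z_i(f,u,v)=O(\eps)\qquad\text{for all }u,v\in Z_i .
\end{align}

\smallskip
\emph{Step 3: An approximate kernel vector.}
Stack the maps $\psi_i$ into a $2n\times N$ matrix $\Psi$, and let $\omega$ be the direct sum of $n$ copies of the $2\times2$ determinant. For $u,v\in\OO^N$ we have $\omega(\Psi u,\Psi v)=\sum_iz_i(f,u,v)=O(\eps)$. As $N-n>m-2$, Lemma~\ref{lem:isotropic} gives a vector
\[
g\in Z_1\cap\dots\cap Z_n\qquad\text{with}\qquad \bar g\notin\spn_\LL\{f_1,\dots,f_{m-2}\}.
\]
Put $\gamma_{ik}=\langle w_{ik},g\rangle\in\OO$. The vector $g-\sum_k\gamma_{ik}f_k$ pairs to zero with $w_{i1},\dots,w_{i,m-2}$, and to $O(\eps^{h_i+1})$ with $p_i$ and $q_i$. These vectors form a basis of $M_i$, so
\begin{align}\label{eq:g}
\Bigl\langle u_{ij},\ g-\sum_k\gamma_{ik}f_k\Bigr\rangle=O(\eps^{h_i+1})\qquad\text{for all }i\in[n],\ j\in[m].
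\end{align}
If all $\bar\gamma_{ik}$ were independent of $i$, then $\bar g-\sum_k\bar\gamma_{1k}f_k$ would annihilate $\sum_iU_i=\K^N$ and would thus be zero. This contradicts the choice of $g$, and it finishes the proof for $m=2$. For $m\ge3$, fix an index $k_0$ such that the elements $\gamma_i:=\gamma_{ik_0}$ do not all have the same constant term.

\smallskip
\emph{Step 4: Differentiation.}
Let $D=\partial g/\partial f_{k_0}\in\OO^{N\times N}$. For $u\in\OO^N$, apply the derivation $\partial_u=\sum_cu_c\,\partial/\partial f_{k_0c}$ to \eqref{eq:g}. Since $u_{ij}$ has entries in $\K[[\eps]]$, we obtain
\[
\Bigl\langle u_{ij},\ (D-\gamma_i)u-\sum_k(\partial_u\gamma_{ik})f_k\Bigr\rangle=O(\eps^{h_i+1}).
\]
The vectors $p_i$ and $q_i$ are $\OO$-linear combinations of the $u_{ij}$, and they annihilate every $f_k$. It follows that
\begin{align}\label{eq:D}
(D-\gamma_i)\,\OO^N\subseteq Z_i\qquad\text{for all }i\in[n].
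\end{align}

\smallskip
\emph{Step 5: Splitting.}
Let $\Gamma=\{\bar\gamma_1,\dots,\bar\gamma_n\}\subseteq\LL$. For $\alpha\in\Gamma$, put $S_\alpha=\{i:\bar\gamma_i=\alpha\}$ and $t_\alpha=\sum_{i\in S_\alpha}z_i$. Since $|\Gamma|\ge2$, minimality says that no $t_\alpha$ is $O(\eps)$. So the least integer $h$ such that all $\eps^ht_\alpha$ are $O(1)$ satisfies $h\ge0$. Let $\Theta_\alpha\in\Lambda^m(\K^N)$ be the constant term of $\eps^ht_\alpha$. The $\Theta_\alpha$ are not all zero, and $\sum_\alpha\Theta_\alpha=0$. We will reach a contradiction by showing that every form $\theta_\alpha=\Theta_\alpha(f,\cdot,\cdot)$ on $\LL^N$ vanishes.

Consider the Fitting decompositions
\[
\LL^N=E_\alpha\oplus F_\alpha,\qquad E_\alpha=\ker(\bar D-\alpha)^N,\qquad F_\alpha=\im(\bar D-\alpha)^N .
\]
For $\alpha'\neq\alpha$, the map $\bar D-\alpha'$ is invertible on $E_\alpha$, so $E_\alpha\subseteq F_{\alpha'}$.

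The factors of $P_\alpha=\prod_{i\in S_\alpha}(D-\gamma_i)$ commute. By \eqref{eq:D}, this matrix therefore maps $\OO^N$ into $\bigcap_{i\in S_\alpha}Z_i$. The image of $\bar P_\alpha=(\bar D-\alpha)^{|S_\alpha|}$ contains $F_\alpha$. Hence every vector in $F_\alpha+\LL\bar g$ is the constant term of a vector in $\bigcap_{i\in S_\alpha}Z_i$. From \eqref{eq:Zi} and $h\ge0$ we conclude that
\begin{align}\label{eq:F}
\theta_\alpha(u,v)=0\qquad\text{for all }u,v\in F_\alpha+\LL\bar g .
\end{align}
This holds for every element of $\Gamma$. Since $\theta_\alpha=-\sum_{\alpha'\ne\alpha}\theta_{\alpha'}$ and $E_\alpha\subseteq F_{\alpha'}$, we also get
\begin{align}\label{eq:E}
\theta_\alpha(u,v)=0\qquad\text{for all }u,v\in E_\alpha+\LL\bar g .
\end{align}
Together, \eqref{eq:F} and \eqref{eq:E} show that $\theta_\alpha(\bar g,\cdot)=0$. As $\bar D=\partial\bar g/\partial f_{k_0}$, Lemma~\ref{lem:selfadjoint} applies. For $u\in E_\alpha$ and $v\in\LL^N$ it gives
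\[
\theta_\alpha\bigl(u,(\bar D-\alpha)^Nv\bigr)=\theta_\alpha\bigl((\bar D-\alpha)^Nu,v\bigr)=0 .
\]
So $\theta_\alpha$ vanishes on $E_\alpha\times F_\alpha$ as well, and hence $\theta_\alpha=0$. The $f_k$ are vectors of indeterminates and $\Theta_\alpha$ is defined over $\K$. Therefore $\Theta_\alpha=0$ for all $\alpha$, which is the desired contradiction.
\end{proof}

\begin{cor}\label{cor:splitting}
Let $z_1,\dots,z_n$ be a minimal border relation of $n\ge2$ product tensors. Then the product tensors $\lc(z_1),\dots,\lc(z_n)$ satisfy $\delta^*([n])\le n-2$.
\end{cor}
\begin{proof}
Choose a grouping of the modes that attains $\delta^*([n])$, and apply the map $\iota$ for this grouping. This map is injective, linear and defined over $\K$. So it preserves minimal border relations and commutes with $\lc$. The claim follows from Theorem~\ref{thm:splitting} and \eqref{eq:delta-skew}.
\end{proof}

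\section{Border rank=rank for Lovitz--Petrov tensors}\label{sec:border}

Throughout this section, $T$ is given by \eqref{eq:decomp}. We first compare this decomposition with a shortest border decomposition.

\begin{lemma}\label{lem:compare}
Let $y_1,\dots,y_s$ be a border decomposition of $T$ with $s=\brk(T)$. Then there are a partition $\Pi$ of $[r]$ and disjoint, possibly empty sets $Q_S$, $S\in\Pi$, with union $[s]$, such that for all $S\in\Pi$,
\[
\sum_{l\in Q_S}y_l=T_S+O(\eps)\qquad\text{and}\qquad \brk(T_S)=|Q_S|\ge\delta^*(S)+2-|S| .
\]
\end{lemma}
\begin{proof}
Partition the border relation $x_1,\dots,x_r,-y_1,\dots,-y_s$ into minimal ones. Every part contains some $x_i$, since otherwise we could delete it and obtain a shorter border decomposition. So the parts have the form $\{x_i:i\in S\}\cup\{-y_l:l\in Q_S\}$, where $S$ runs through a partition $\Pi$ of $[r]$.

Each part has at least two members, because no $x_i$ is $O(\eps)$. Its leading coefficients include the $x_i$ with $i\in S$. Corollary~\ref{cor:splitting} therefore gives $\delta^*(S)\le|S|+|Q_S|-2$. Finally, $\brk(T_S)\le|Q_S|$ for every $S\in\Pi$, and
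\[
s=\brk(T)\le\sum_{S\in\Pi}\brk(T_S)\le\sum_{S\in\Pi}|Q_S|=s
\]
forces equality in each case.
\end{proof}

\begin{theorem}\label{thm:partition}
There is a partition $\Pi$ of $[r]$ with $\brk(T)=\sum_{S\in\Pi}\brk(T_S)$ and $\brk(T_S)\ge\delta^*(S)+2-|S|$ for all $S\in\Pi$. Consequently,
\[
\brk(T)=\min_\Pi\sum_{S\in\Pi}\max\bigl\{\brk(T_S),\ \delta^*(S)+2-|S|\bigr\},
\]
where the minimum is taken over all partitions of $[r]$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:compare} gives the first claim, and with it the inequality ``$\ge$''. The inequality ``$\le$'' follows from subadditivity.
\end{proof}

\begin{theorem}\label{thm:criterion}
We have $\brk(T)=r$ if and only if $\brk(T_S)=|S|$ for every nonempty $S\subseteq[r]$ with $2|S|>\delta^*(S)+2$. If there is no such $S$, then $T$ has rank and border rank $r$.
\end{theorem}
\begin{proof}
The condition is necessary, because $\brk(T)\le\brk(T_S)+r-|S|$. Suppose that it holds, and take $\Pi$ from Theorem~\ref{thm:partition}. If $S\in\Pi$ satisfies $2|S|\le\delta^*(S)+2$, then $\brk(T_S)\ge\delta^*(S)+2-|S|\ge|S|$. Otherwise $\brk(T_S)=|S|$ by assumption. Summing over $\Pi$ gives $\brk(T)\ge r$.
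\end{proof}

The criterion is informative only when $[r]$ itself satisfies the inequality. We show next that this limitation cannot be removed by any assumption that only bounds the numbers $d_j(S)$ from below.

\subsection{The bound is sharp for every pattern of linear independence}
The following construction is essentially that of Derksen \cite{Der}.

\begin{lemma}\label{lem:derksen}
Let $1\le k_1,\dots,k_m\le r$ and $\kappa=\sum_j(k_j-1)$. There are $r$ product tensors in $\K^{k_1\times\cdots\times k_m}$ with Kruskal ranks $k_1,\dots,k_m$ whose sum has rank at most $\max\{0,\kappa+2-r\}$.
\end{lemma}
\begin{proof}
Put $n=\max\{r,\kappa+2\}$ and choose distinct $\tau_1,\dots,\tau_n\in\K$. The entries of $\nu(\tau)=\bigotimes_j(1,\tau,\dots,\tau^{k_j-1})$ are polynomials of degree at most $n-2$. Taking the coefficient of $\tau^{n-1}$ in the Lagrange interpolation formula gives
\[
\sum_{i=1}^n\frac{\nu(\tau_i)}{\prod_{l\ne i}(\tau_i-\tau_l)}=0 .
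\]
Hence the sum of the first $r$ terms has rank at most $n-r$. Their Kruskal ranks are $k_1,\dots,k_m$ by the Vandermonde determinant.
\end{proof}

\begin{theorem}\label{thm:sharp}
For a decomposition \eqref{eq:decomp}, put
\[
\beta=\min_\Pi\sum_{S\in\Pi}\max\{0,\ \delta(S)+2-|S|\}.
\]
\begin{enumerate}[(a)]
\item We have $\brk(T)\ge\beta$.
\item There are product tensors $x_1',\dots,x_r'$ of order $m$, possibly in larger spaces, with $d_j'(S)\ge d_j(S)$ for all $j$ and $S$, whose sum has rank and border rank exactly $\beta$.
\item We have $\beta=r$ if and only if $2|S|\le\delta(S)+2$ for all nonempty $S\subseteq[r]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) follows from Theorem~\ref{thm:partition}. For (b), let $\Pi$ attain the minimum. For each $P\in\Pi$, Lemma~\ref{lem:derksen} provides $|P|$ product tensors $x'_i$, $i\in P$, with Kruskal ranks $d_j(P)$. In every mode, place the factors for different $P$ in independent subspaces. The total sum $T'$ has rank at most $\beta$. With the convention $d_j(\emptyset)=0$, we have
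\[
d_j'(S)=\sum_{P\in\Pi}\min\{d_j(P),|S\cap P|\}\ge\sum_{P\in\Pi}d_j(S\cap P)\ge d_j(S).
\]
Applying (a) to $T'$ now gives $\brk(T')\ge\beta$.

For (c), note that a singleton contributes $1$ to the sum defining $\beta$, so $\beta\le r$. If all the inequalities hold, then each part $S$ contributes at least $|S|$. If some $S$ violates its inequality, then the partition into $S$ and singletons shows that $\beta<r$.
\end{proof}

\begin{cor}\label{cor:kruskal}
Let $1\le k_1,\dots,k_m\le r$ and $\kappa=\sum_j(k_j-1)$. The least border rank of a sum of $r$ product tensors with Kruskal ranks $k_1,\dots,k_m$ is $\max\{0,\min\{r,\kappa+2-r\}\}$.
\end{cor}
\begin{proof}
Lemma~\ref{lem:derksen} gives the upper bound. For the lower bound, $d_j(S)\ge\min\{k_j,|S|\}$ implies that $\delta(S)+2-|S|\ge\phi(|S|)$, where
\[
\phi(t)=\sum_j\bigl(\min\{k_j,t\}-1\bigr)+2-t .
\]
This function is concave, with $\phi(1)=1$ and $\phi(r)=\kappa+2-r$. Let $c=\min\{1,\phi(r)/r\}$. The inequality $\phi(t)\ge ct$ holds at $t=1$ and $t=r$, hence on the interval between them. Therefore $\beta\ge cr=\min\{r,\kappa+2-r\}$.
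\end{proof}

If $2r\le\kappa+2$, then $c=1$, so $2|S|\le\delta(S)+2$ for all nonempty $S$. For $m=3$, this shows that Theorem~\ref{thm:criterion} contains \eqref{eq:BL}.

\subsection{Lovitz--Petrov tensors are smooth points of the secant variety}
It is shown in \cite{BL} that Kruskal tensors are open among the $3$-tensors of rank exactly $r$. The border splitting theorem gives openness in the whole secant variety.

\begin{theorem}\label{thm:smooth}
Let $\Omega\subseteq(X\setminus\{0\})^r$ be the set of tuples that satisfy \eqref{eq:LP}, and let $\pi\colon X^r\to\sigma_r(X)$ be the sum map.
\begin{enumerate}[(a)]
\item If $(x_1,\dots,x_r)\in\Omega$ and $y_1,\dots,y_s$ is a border decomposition of $\sum_ix_i$ with $s\le r$, then $s=r$ and, after reordering, $y_i=x_i+O(\eps)$ for all $i$.
\item The set $\pi(\Omega)$ is open in $\sigma_r(X)$, and $\pi$ induces an isomorphism from the smooth variety $\Omega/\mathfrak S_r$ onto it.
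\end{enumerate}
\end{theorem}
\begin{proof}
(a) Theorem~\ref{thm:criterion} gives $s=r=\brk(T)$. In Lemma~\ref{lem:compare} we have $|Q_S|=\brk(T_S)=|S|$, and so $\delta^*(S)\le2|S|-2$ for every $S\in\Pi$. By \eqref{eq:LP}, all parts are singletons.

(b) The set $\Omega$ is open, because $\delta^*(S)$ is lower semicontinuous. It is smooth, because $X\setminus\{0\}$ is smooth. The entries of a tuple in $\Omega$ are distinct, so $\mathfrak S_r$ acts freely. Hence $\Omega\to\Omega/\mathfrak S_r$ is \'etale and the quotient is smooth.

Let $\overline X$ be a projective closure of $X$, and let $Y$ be the closure of the graph of $\pi$ in $\overline X^{\,r}\times\sigma_r(X)$. Then $X^r$ is a dense open subset of $Y$, and $\pi$ extends to a proper surjection $\tilde\pi\colon Y\to\sigma_r(X)$. By Lemma~\ref{lem:curve}, every point of $Y$ is the limit of a $\K((\eps))$-point of $X^r$. By (a), the fiber of $\tilde\pi$ through a point of $\Omega$ is therefore its $\mathfrak S_r$-orbit. Thus $\pi(\Omega)=\sigma_r(X)\setminus\tilde\pi(Y\setminus\Omega)$ is open, and $\Omega/\mathfrak S_r\to\pi(\Omega)$ is proper and bijective.

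A proper bijective morphism of varieties with injective differentials is an isomorphism. So it remains to show that tangent vectors $t_i$ to $X$ at $x_i$ with $\sum_it_i=0$ are all zero. Choose curves $x_i(\eps)=x_i+\eps t_i+O(\eps^2)$ in $X$. The $2r$ tensors $\eps^{-1}x_i(\eps)$ and $-\eps^{-1}x_i$ form a border relation, which we partition into minimal ones. A part that involves exactly the indices in $S$ has at least $2$ and at most $2|S|$ members. Corollary~\ref{cor:splitting} gives $\delta^*(S)\le2|S|-2$, so $|S|=1$. Hence the parts are the pairs $\{\eps^{-1}x_i(\eps),-\eps^{-1}x_i\}$, which means that $t_i=0$ for all $i$.
\end{proof}

\section{Border skew rank=skew rank in every order}\label{sec:skew}

Since Theorem~\ref{thm:splitting} concerns alternating tensors, the skew case needs no new argument. Following \cite{BL}, the Kruskal rank of decomposable tensors $x_1,\dots,x_r$ is the largest $k\le r$ such that any $k$ of the spaces $U(x_i)$ are in direct sum.

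\begin{theorem}\label{thm:skew}
Let $T=\sum_{i=1}^rx_i$ with decomposable $x_i\in\Lambda^m(\K^N)$, and define $\delta$ by \eqref{eq:delta-skew}.
\begin{enumerate}[(a)]
\item Theorems~\ref{thm:partition}, \ref{thm:criterion} and~\ref{thm:smooth} hold for skew rank and border skew rank, with $\delta$ in place of $\delta^*$. In particular, both ranks of $T$ equal $r$ if
\[
\dim\sum_{i\in S}U(x_i)\ge2|S|+m-2\qquad\text{for all nonempty }S\subseteq[r].
\]
\item For $1\le k\le r$, the least border skew rank of a sum of $r$ decomposable tensors of order $m$ with Kruskal rank $k$ is
\[
\max\{0,\ \min\{r,\ m(k-1)+2-r\}\}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The proofs of Lemma~\ref{lem:compare} and of the three theorems use the following facts: $X$ is a closed irreducible cone that is smooth away from zero; $\delta^*$ is lower semicontinuous, depends only on the lines spanned by the terms, is monotone in the family and vanishes on a single line; and Corollary~\ref{cor:splitting} holds. The cone of decomposable tensors and the function \eqref{eq:delta-skew} have the same properties, with Theorem~\ref{thm:splitting} in place of the corollary. This proves (a).

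For (b), we have $\delta(S)\ge m(\min\{k,|S|\}-1)$. So the proof of Corollary~\ref{cor:kruskal} with $k_1=\dots=k_m=k$ gives the lower bound. It is attained by the image under $\iota$ of the tensors from Lemma~\ref{lem:derksen}.
\end{proof}

For $m=3$, part (b) gives border skew rank $r$ whenever $2r\le3k-1$. This case was proved in \cite{BL} in characteristic different from $2$ and $3$.

\section{An application to border subrank}\label{sec:subrank}

The border splitting theorem also controls border decompositions that are much longer than the rank. We use this to obstruct degenerations. A \emph{degeneration} of $T$ is a point in the closure of its orbit under $G=\mathrm{GL}_{n_1}\times\cdots\times\mathrm{GL}_{n_m}$. The \emph{border subrank} of $T$ is the largest $q$ such that $\sum_{i=1}^qe_i^{\otimes m}$ is a degeneration of $T$. For $T_0=T$, the next inequality resembles the Alder--Strassen bound for algebras \cite{AS}.

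\begin{theorem}\label{thm:degeneration}
Let $T$ have border rank $s\ge1$. Suppose that $T$ is not a sum of two nonzero tensors whose border ranks add up to $s$. If $T_0=\sum_{i=1}^rx_i$ is a shortest decomposition of a nonzero degeneration of $T$, then
\[
r+s\ge\delta^*([r])+2 .
\]
\end{theorem}
\begin{proof}
Let $y_1,\dots,y_s$ be a border decomposition of $T$, and write $y_Q=\sum_{l\in Q}y_l$. We claim that $y_Q$ has a pole whenever $\emptyset\ne Q\subsetneq[s]$. Otherwise $T=\bar y_Q+\bar y_{[s]\setminus Q}$, and the two summands have border ranks at most $|Q|$ and $s-|Q|$. By subadditivity both bounds are attained, which contradicts the hypothesis.

By Lemma~\ref{lem:curve}, there is $A\in G(\K((\eps)))$ with $AT=T_0+O(\eps)$. Choose $c\ge0$ such that the operators $A$ and $A^{-1}$ on the tensor space are $O(\eps^{-c})$, and substitute $\eps^{c+1}$ for $\eps$ in the $y_l$. Then $\sum_lAy_l=T_0+O(\eps)$. For $\emptyset\ne Q\subsetneq[s]$, the pole of $y_Q$ now has order greater than $c$, so $Ay_Q$ has a pole too.

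Consider the border relation $x_1,\dots,x_r,-Ay_1,\dots,-Ay_s$. If it split into two border relations, one of them would have to contain all the $-Ay_l$. The other would be a vanishing subsum of the $x_i$, which is impossible in a shortest decomposition. So the relation is minimal, and Corollary~\ref{cor:splitting} applies.
\end{proof}

\begin{cor}\label{cor:subrank}
Let $m\ge3$ and $R=\K[t]/(t^n)$. The tensor $T$ of the multilinear map $R^{m-1}\to R$, $(a_1,\dots,a_{m-1})\mapsto a_1\cdots a_{m-1}$, has border subrank
\[
\Bigl\lfloor\frac{n-1}{m-1}\Bigr\rfloor+1 .
\]
\end{cor}
\begin{proof}
We first check the hypothesis of Theorem~\ref{thm:degeneration}. The algebra $R$ is the limit of the algebras $\K[t]/\prod_{l=1}^n(t-\eps\tau_l)\cong\K^n$, with distinct $\tau_l$, so $\brk(T)\le n$. The flattening along the output has rank $n$, so $\brk(T)=n$.

Suppose that $T=T'+T''$ with border ranks $s',s''\ge1$ and $s'+s''=n$. For $j=1,2$, let $I_j'$ and $I_j''$ be the kernels in $R$ of the flattenings of $T'$ and $T''$ along the $j$-th input. Their dimensions are at least $s''$ and $s'$, respectively. Since $T(a,1,\dots,1)=a$, we have $I_1'\cap I_1''=0$, and thus $R=I_1'\oplus I_1''$. Evaluating $T(a,b,1,\dots,1)=ab$ shows that $I_1'I_2''=I_1''I_2'=0$. As $I_2'$ and $I_2''$ are nonzero, both $I_1'$ and $I_1''$ consist of zero divisors. So they lie in the ideal $(t)$, a contradiction.

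If $T$ degenerates to $\sum_{i=1}^qe_i^{\otimes m}$, then Theorem~\ref{thm:degeneration} gives $q+n\ge m(q-1)+2$, that is, $(m-1)(q-1)\le n-1$.

For the lower bound (compare \cite{CGZ}), write $T=\sum e_{i_1}\otimes\cdots\otimes e_{i_m}$, where the sum runs over nonnegative indices with $i_1+\dots+i_{m-1}=i_m\le n-1$. Scale $e_i$ by $\eps^{(m-1)i^2}$ in the first $m-1$ modes and by $\eps^{-i^2}$ in the last. Each term is multiplied by $\eps$ to the power $\sum_{j<j'<m}(i_j-i_{j'})^2$. The limit is the sum of the tensors $e_i^{\otimes(m-1)}\otimes e_{(m-1)i}$ over $0\le i\le(n-1)/(m-1)$, which is a diagonal tensor of the required size.
\end{proof}

\appendix
\section{Examples}\label{sec:examples}

We give two examples in which Theorem~\ref{thm:criterion} determines the border rank, while \eqref{eq:BL} and the contraction of \cite{Siv} do not. The form $(\iota T)(f,\cdot,\cdot)$ is linear in $T$ and has rank at most two for a product tensor. Half of its rank is therefore a lower bound for $\brk(T)$, which we call the \emph{contraction bound}.

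Both examples are built from
\[
B=\sum_{i,j=1}^2e_{ij}\otimes e_i\otimes e_j\in\K^{4\times2\times2}.
\]
Every nonempty proper subset $S$ of its four terms has $\delta(S)\ge2|S|-2$. The full set has $\delta=5=2\cdot4-3$, but merging the last two modes shows that it has $\delta^*\ge6$. The contraction of $\iota B$ is an alternating form in eight variables with $f_1$ in its kernel, so its rank is at most $6$.

In a direct sum of tensors of order $m$, a set $S$ that meets exactly $p$ summands, in the sets $S_1,\dots,S_p$, satisfies
\begin{align}\label{eq:directsum}
\delta(S)=\delta(S_1)+\dots+\delta(S_p)+m(p-1).
\end{align}

\subsection*{Order three}
Let $C\in\K^{5\times5\times5}$ be a sum of seven product tensors with all Kruskal ranks equal to $5$, and let $T=B\oplus C\in\K^{9\times7\times7}$. Subsets of the terms of $C$ satisfy $\delta(S)\ge2|S|-2$, by the remark after Corollary~\ref{cor:kruskal}. If $S$ meets both summands, then \eqref{eq:directsum} gives $\delta(S)\ge2|S|-5+3$. Hence $\brk(T)=11$ by Theorem~\ref{thm:criterion}. Two of the Kruskal ranks of this decomposition equal $1$, the flattenings have rank at most $9$, and the contraction bound is at most $10$.

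\subsection*{Order four}
Regard $B$ as a tensor in $\K^{4\times2\times2\times1}$. Let $T$ be the direct sum of $q$ copies of each of the $24$ tensors obtained by permuting its modes, so that $r=96q$. A set $S$ inside one summand satisfies $\delta^*(S)\ge2|S|-2$, with a grouping that depends on the summand. If $S$ meets $p\ge2$ summands, then \eqref{eq:directsum} gives
\[
\delta(S)\ge2|S|-3p+4(p-1)\ge2|S|-2 .
\]
Hence $\brk(T)=96q$.

The contraction of each summand is an alternating form in nine variables with a kernel of dimension at least two, so its rank is at most $6$. The contraction bound for $T$ is thus at most $72q=3r/4$. Grouping the modes beforehand cannot reach $r$ either. Merging any two modes joins the factor $e_{ij}$ to $e_i$ or to $e_j$ in $8q$ of the summands, and each of these then has rank $2$. So every proper regrouping of $T$ has rank at most $80q$.

\end{document}
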